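\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title{Volumes of line bundles under specialization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{qsn}{Question}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bu}{\mathbf{u}}

\DeclareMathOperator{\vol}{vol}
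\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\begin{abstract}
In a family of projective varieties, the volume of a line bundle takes its smallest value on the very general fibre. If the family is defined over a number field, one may ask whether this value is also attained at an algebraic point of the base, as is the case for the Picard number by a theorem of Andr\'e.

We show that it need not be. Over a dense open subset of any variety over $\Q$, and of any positive-dimensional integral scheme of finite type over $\Z$, we construct a smooth family of rational fourfolds with a big line bundle whose volume increases strictly under every specialization. In particular, the volume can detect whether a tuple of complex parameters is algebraically independent. The main step is a formula that expresses a Taylor coefficient of the volume function of a threefold in terms of closed walks on the orbit graph of a linear group.
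\end{abstract}

\maketitle

\section*{Introduction}

Let $L$ be a line bundle on a projective variety $X$ of dimension $d$ over an algebraically closed field. Its volume is the real number
\[
\vol_X(L) \ = \ \limsup_{m\to\infty}\frac{h^0(X,L^{\otimes m})}{m^d/d!}\ .
\]
This is in fact a limit. It depends only on the numerical class of $L$, and it extends to a continuous homogeneous function on $N^1(X)_\R$; see \cite[Section 2.2.C]{Laz}, and \cite{LM} for arbitrary characteristic.

Suppose that $(X,L)$ moves in a smooth projective family. By semicontinuity of cohomology the volume can only go up under specialization, and it is constant outside a countable union of proper closed subsets of the base (see \cite[Section 2]{KLM}, and \cite{LS} for the Iitaka dimension). Over $\C$ this leaves almost all points. Over $\overline{\Q}$ it might leave none, and we are led to the following problem. \emph{Given a family defined over a number field, is there always an algebraic point of the base at which the volume takes its generic value?}

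There are reasons to hope so. For the Picard number the corresponding statement is a theorem of Andr\'e \cite{An}, and Maulik and Poonen \cite{MP} showed that the exceptional parameters are even $p$-adically nowhere dense. For the canonical bundle of a smooth family of general type the volume is constant, by Siu's theorem \cite{Si}. A positive answer would also be useful, since many results on positivity, such as the recent ones on maximal Seshadri constants \cite{OAI}, are proved only for very general parameters.

The known results in the opposite direction are of two kinds. In characteristic zero, Lesieutre \cite{Le14} found an $\R$-divisor which is nef on the very general fibre of a family, but not over a countable dense union of hypersurfaces in the base. Over finite fields, where every non-zero element is a root of unity, all closed points can be special: this happens for Hilbert--Kunz multiplicities in an example of Monsky \cite{Mo}, and for dynamical degrees modulo $p$ in an example of Xie \cite{Xi}. We know of no earlier result that decides the problem above.

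Our first theorem answers it in the negative, over any base. For a point $s$ of a scheme we write $\vol(L_s)$ for the volume on the geometric fibre over $s$.

\begin{theoremA}
Let $S$ be an integral scheme of positive dimension which is of finite type over $\Q$ or over $\Z$. After replacing $S$ by a dense open subset, there exist a smooth projective morphism $Y\to S$ whose geometric fibres are rational fourfolds, and a line bundle $L$ on $Y$ which is big on every fibre, such that
\[
\vol(L_{s'}) \ > \ \vol(L_s)
\]
whenever $s'\neq s$ lies in the closure of $s$.
\end{theoremA}

Take for instance $S=\mathbb{A}^e_\Q$. Then the fibre over a complex point $(z_1,\dots,z_e)$ has the generic volume if and only if $z_1,\dots,z_e$ are algebraically independent. The N\'eron--Severi groups of the fibres do not jump at all in our families, so the phenomenon is invisible to the theorems of Andr\'e and of Maulik and Poonen.

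We deduce Theorem A from a computation on threefolds. Let $\cK$ be the complete bipartite graph on $r+r$ vertices, where $r\geq 2$, and fix a base vertex. Label each oriented edge by an element of $\SL_2(k)$, opposite orientations receiving inverse labels. The \emph{holonomy} of a walk is the product of the labels along it. Every finitely generated subgroup of $\SL_2(k)$ is the group of holonomies of closed walks for some $r$ and some labelling.

\begin{theoremB}
Let $k$ be an algebraically closed field, and fix a labelling of $\cK$ and a line $\ell_0\subseteq k^2$. Let $c_h$ be the number of closed walks of length $h$ at the base vertex whose holonomy preserves $\ell_0$, and put
\[
G \ = \ \sum_{h\geq 0}\frac{c_h}{r^{3h+3}}\ .
\]
Then there exist a smooth projective rational threefold $X$, a nef and big divisor $D$ and a prime divisor $E$ on $X$, such that
\[
\vol_X(D-\mu E) \ = \ (D^3)-\frac{\mu^3}{G}+O(\mu^4) \qquad\text{as }\mu\to 0^+ .
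\]
\end{theoremB}

The construction can be carried out in families, so the volume function notices every new element in the stabilizer of $\ell_0$. The group generated by $z\mapsto z+1$ and $z\mapsto tz$ contains the translations by all integer polynomials in $t$. Hence the stabilizer of the origin grows at every algebraic value of $t$. (Groups of this kind appear, for a different purpose, in \cite{Le18,DO}.) To pass from a volume function to the volume of a single line bundle we integrate along a segment of classes, using Cutkosky's projective bundles \cite{Cu} as in \cite[Section 3]{KLM}.

The threefold in Theorem B is the blow-up of a curve in a $\PP^1$-bundle over a surface. The bundle is flat along a negative definite configuration of rational curves with dual graph $\cK$. This produces connected, usually infinite, configurations of $D$-trivial curves, similar to those which obstruct semiampleness in the gluing problems studied by Keel \cite{Ke}. A section vanishing to high order on one of these curves must vanish on its neighbours, and we compute the cost of this by a version of Laufer's computation sequences \cite{La}. For the asymptotic cohomology of symmetric powers on resolutions of surface singularities in general, see Wahl \cite{Wa}.

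Theorem B is proved in Section 1 and Theorem A in Section 2. In Section 3 we observe that nothing similar happens for big line bundles on surfaces, and we state what remains open.

\section{Closed walks and the volume function of a threefold}

We begin with the construction. Fix $r\geq 2$ and put $a=r^3$. Choose $r$ lines in each of the two rulings of $\PP^1\times\PP^1$, and on each of these $2r$ lines choose $a$ points lying on none of the others. Let $\Sigma$ be the blow-up of all these points, let $C_0,\dots,C_{2r-1}$ be the strict transforms of the lines, and put $C=\sum C_j$. The dual graph of $C$ is $\cK$, with base vertex $0$, and
\[
(C_j^2)=-a, \qquad (C\cdot C_j)=r-a .
\]
Let $\Theta$ be the pull-back of $\OO(a-r,a-r)$ to $\Sigma$, and set
\[
A=C+\Theta, \qquad H=C+2\Theta .
\]
Then $(A\cdot C_j)=0$ and $(H\cdot C_j)=a-r>0$. The divisor $H$ has degree one on the exceptional curves and positive degree on all other curves. It is effective, so it is ample by the Nakai--Moishezon criterion.

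Let $g_{ji}\in\SL_2(k)$ be the label of the edge from $i$ to $j$. We glue the trivial bundles $\OO_{C_j}^2$ by identifying, through $g_{ji}$, the fibre of $\OO_{C_i}^2$ at the point $C_i\cap C_j$ with that of $\OO_{C_j}^2$. The result is a rank two bundle $W$ on $C$ with trivial determinant.

\begin{lemma}\label{extension}
Suppose that the data above are defined over an infinite field. Then there is a vector bundle $V$ on $\Sigma$, defined over the same field, with $V|_C\cong W$.
\end{lemma}

\begin{proof}
Take $b$ so large that $W(bH)$ and $\OO_\Sigma(2bH-C)$ are globally generated and $H^1(\Sigma,\OO_\Sigma(2bH-C))=0$. Three general sections generate the rank two bundle $W(bH)$ on the curve $C$. Comparing determinants, we get an exact sequence
\[
0\longrightarrow \OO_C(-2bH)\longrightarrow \OO_C^3\longrightarrow W(bH)\longrightarrow 0 .
\]
The first map consists of three sections of $\OO_C(2bH)$ without a common zero. They lift to $\Sigma$. Vanishing at a given point outside $C$ imposes three independent conditions on the lifts, so general lifts have no common zero on the surface $\Sigma$. The cokernel of the resulting map $\OO_\Sigma(-2bH)\to\OO_\Sigma^3$ is locally free, and we take $V$ to be its twist by $-bH$.
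\end{proof}

For the rest of the section $k$ is algebraically closed, and $V$ is any vector bundle on $\Sigma$ equipped with an isomorphism $V|_C\cong W$. Let $\PP(V)$ be the bundle of one-dimensional quotients and $\xi$ its tautological class. We omit pull-backs from the notation. Choose an integer $N\geq 1$ such that $\xi+NH$ is ample, and put
\[
D \ = \ \xi+2NA \ = \ (\xi+NH)+NC .
\]
The preimage of $C_j$ is $C_j\times\PP^1$, and $D$ restricts to the pull-back of $\OO(1)$ from the second factor. Since $D$ is the sum of an ample divisor and $NC$, it is nef and big. It follows that
\begin{equation}\label{ample}
D-\kappa C \ \text{ is ample for } 0<\kappa\leq 1 .
\end{equation}
As $(D^2\cdot C)=0$, we also have
\begin{equation}\label{cube}
((D-\kappa C)^3) \ = \ (D^3)-6r(a-r)\kappa^2 .
\end{equation}

We identify a point of $\PP^1=\PP(k^2)$ with the line $\ell\subseteq k^2$ of linear forms vanishing at it. Let $X$ be the blow-up of $\PP(V)$ along the curve $\Gamma=C_0\times\{\ell_0\}$, and let $E$ be the exceptional divisor. The following is a precise form of Theorem B.

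\begin{theorem}\label{taylor}
With $G=\sum_{h\geq 0}c_h a^{-h-1}$ as in Theorem B, one has
\[
\Big|\vol_X(D-\mu E)-(D^3)+\frac{\mu^3}{G}\Big| \ \leq \ 9r^4\mu^4
\qquad\text{for } 0<\mu\leq r^{-4}.
\]
\end{theorem}

\begin{remark}
The series converges because $c_h\leq r^h$, and $G\geq 1/a$ because $c_0=1$. The normal bundle of $\Gamma$ has degree $-a$, so $((D-\mu E)^3)=(D^3)-a\mu^3$. Thus the walk of length zero accounts for the self-intersection number, and the longer walks measure the failure of $D-\mu E$ to be nef.
\end{remark}

We need some preparations.

\begin{lemma}\label{vanishing}
Let $\cE$ be a vector bundle on $C$ whose restriction to each $C_j$ is a sum of line bundles of non-negative degree. Then $h^1(C,\cE)\leq r^2\rk\cE$, and $H^1(C,\cE(-sC))=0$ for all $s\geq 1$.
\end{lemma}

\begin{proof}
By the normalization sequence, $H^1(C,\cE)$ is the cokernel of a map from $\bigoplus_j H^0(C_j,\cE|_{C_j})$ to the sum of the fibres of $\cE$ at the $r^2$ nodes. This gives the first claim. After twisting by $-sC$ all the degrees are at least $a-r\geq r-1$. Each $C_j$ contains $r$ nodes, so the sections on the curves of one ruling already surject onto the sum of the fibres.
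\end{proof}

Gluing the constant sheaves $k^2$ on the $C_j$ by the $g_{ji}$ gives a sheaf $\WW$ of vector spaces on the topological space $C$, with $W=\WW\otimes_k\OO_C$. Let $\Omega_j\supseteq C_j$ be the open subset of $C$ obtained by deleting the other curves of the same ruling as $C_j$. The sheaf $\WW$ is constant on $\Omega_j$, and we trivialize it there by means of its restriction to $C_j$. In particular $\WW\otimes_k\OO_{sC}$ is a vector bundle on the thickening $sC$ for each $s\geq 1$.

\begin{lemma}\label{flat}
The isomorphism $V|_C\cong W$ extends to an isomorphism $V|_{sC}\cong\WW\otimes_k\OO_{sC}$ for every $s\geq 1$.
\end{lemma}

\begin{proof}
The obstruction to extending from $sC$ to $(s+1)C$ lies in $H^1(C,W^\vee\otimes W(-sC))$, which vanishes by Lemma \ref{vanishing}. Any extension is an isomorphism by Nakayama's lemma.
\end{proof}

Consider the graph whose vertices are the pairs $(j,\ell)$, where $\ell\subseteq k^2$ is a line, and in which $(i,\ell)$ is joined to $(j,g_{ji}\ell)$ whenever $i$ and $j$ are adjacent in $\cK$. Let $\Lambda$ be the connected component of $o=(0,\ell_0)$. The projection $v\mapsto j(v)$ is a covering $\Lambda\to\cK$. Hence $\Lambda$ is $r$-regular, and $c_h$ is the number of closed walks of length $h$ at $o$ in $\Lambda$. We write $|v|$ for the distance from $o$ to $v$. For a function $u$ on the vertices of $\Lambda$ we put
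\[
(Mu)(v) \ = \ a\,u(v)-\sum_{w\sim v}u(w).
\]
The adjacency operator has norm at most $r<a$, both on summable and on square-summable functions. So $M$ is positive definite for the standard inner product $\langle\ ,\ \rangle$, and it is inverted by a geometric series. If $\mathbf{1}_o$ is the indicator function of $o$, then $\gamma=M^{-1}\mathbf{1}_o$ satisfies
\begin{equation}\label{green}
\gamma\geq 0,\qquad \gamma(o)=G,\qquad \sum_v\gamma(v)=\frac{1}{a-r}\ .
\end{equation}

\begin{proof}[Proof of Theorem \ref{taylor}]
By continuity we may assume that $\mu$ is rational. Let $m$ be large and divisible, and put
\[
l=\mu m,\qquad n=\mu^2m,\qquad \cS=\Sym^mV\otimes\OO_\Sigma(2NmA).
\]
The constants implied by $O(\cdot)$ below may depend on $\mu$, but not on $m$. The space $H^0(X,mD-lE)$ consists of the sections in $H^0(\Sigma,\cS)=H^0(\PP(V),mD)$ with multiplicity at least $l$ along $\Gamma$.

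Fix an isomorphism as in Lemma \ref{flat} on $(l+1)C$. For each vertex $v=(j,\ell)$ of $\Lambda$ choose a basis $x_v,y_v$ of $k^2$ with $x_v\in\ell$. Over $\Omega_j$, the restriction to $(l+1)C$ of a local section $F$ of $\cS$ can be written as
\[
F \ = \ \sum_{i=0}^m F_{v,i}\,x_v^iy_v^{m-i},
\]
where the $F_{v,i}$ are local sections of $\OO_{(l+1)C}(2NmA)$. For $0\leq i<l$ set
\[
\ord_{v,i}(F) \ = \ \min\{\,l,\ \ord_{C_j}F_{v,0},\ \dots,\ \ord_{C_j}F_{v,i}\,\}.
\]
The first $i+1$ coefficients span the annihilator of the forms divisible by $x_v^{i+1}$, so this number does not depend on the basis. The transition matrices of $\WW$ are constant. Therefore, for a neighbour $w$ of $v$,
\begin{equation}\label{neighbour}
\ord_{w,i}(F) \ = \ \min\{\,l,\ \ord_{C_{j(w)}}F_{v,0},\ \dots,\ \ord_{C_{j(w)}}F_{v,i}\,\}.
\end{equation}
The ideal of $\Gamma$ is generated by $x_o/y_o$ and an equation of $C_0$. Hence
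\begin{equation}\label{mult}
\operatorname{mult}_\Gamma F\geq l \quad\Longleftrightarrow\quad \ord_{o,i}(F)\geq l-i \ \text{ for } 0\leq i<l .
\end{equation}

Let $B$ be the finite set of vertices with $r^{2|v|}<1/\mu$. A ball of radius $\rho$ in $\Lambda$ has at most $r^{\rho+1}$ vertices. So the set $B'$ of vertices which lie in $B$ or are adjacent to it satisfies
\begin{equation}\label{count}
\#B' \ \leq \ r^2\mu^{-1/2} \ \leq \ 1/\mu .
\end{equation}
By a \emph{system} we mean a sequence $\bu=(u_0\geq u_1\geq\dots\geq u_{l-1})$ of functions $\Lambda\to\{n,n+1,\dots,l\}$ which are equal to $n$ outside $B$. To a system we attach the subsheaf $\cF_\bu$ of $\cS(-nC)$ defined by the conditions
\[
\ord_{v,i}(F)\geq u_i(v)\qquad\text{for all } v\in\Lambda \text{ and } 0\leq i<l,
\]
each imposed at the generic point of $C_{j(v)}$. It contains $\cS(-lC)$. The next lemma shows that near each $C_j$ these conditions do not interact.

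\begin{lemma}\label{splitting}
Let $\bu$ be a system.
\begin{enumerate}
\item The sheaf $\cF_\bu|_C$ is locally free of rank $m+1$. Its restriction to $C_j$ is a sum of line bundles, each of degree $(a-r)n$ or of degree $(Mu_i)(v)$ for some $i$ and $v$.
\item If the system $\bu'$ is obtained from $\bu$ by raising one value $u_i(v)$ by one, then $\cF_\bu/\cF_{\bu'}$ is a line bundle of degree $(Mu_i)(v)$ on $C_{j(v)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $j$. The vertices of $B'$ over $j$ correspond to distinct points of $\PP^1$, and $l\cdot\#B'\leq m$ by \eqref{count}. By Hermite interpolation, the linear forms $F\mapsto F_{v,i}$ on $\Sym^mk^2$, for these vertices $v$ and for $0\leq i<l$, are linearly independent. Complete them to a basis. This splits $\cS|_{(l+1)C}$ over $\Omega_j$ into $m+1$ copies of $\OO_{(l+1)C}(2NmA)$.

Over $\Omega_j$, the only conditions beyond vanishing on $nC$ come from vertices of $B$ lying over $j$ or over a neighbour of $j$. A vertex of the second kind is adjacent to exactly one vertex over $j$, and that vertex is in $B'$. By \eqref{neighbour}, and because the $u_i$ decrease with $i$, the conditions can be imposed separately on the summands. More precisely, $\cF_\bu/\cS(-(l+1)C)$ is, over $\Omega_j$, the direct sum of the images of the invertible sheaves
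\[
\OO_\Sigma\Big(2NmA-u_i(v)C_j-\sum_{w\sim v}u_i(w)C_{j(w)}\Big),
\]
one for each of the linear forms $F_{v,i}$ above, and of copies of $\OO_\Sigma(2NmA-nC)$. Their degrees on $C_j$ are $(Mu_i)(v)$ and $(a-r)n$ respectively. Since $\cF_\bu(-C)$ contains $\cS(-(l+1)C)$, this proves (1).

For (2), put $j=j(v)$. The two sheaves agree outside $C_j$, and over $\Omega_j$ they differ only by a twist by $-C_j$ in the summand indexed by $(v,i)$.
\end{proof}

We now choose a particular system. Call a function $u\colon\Lambda\to\Z$ \emph{$i$-admissible} if
\[
u\geq n,\qquad u(o)\geq l-i,\qquad Mu\geq 0 .
\]
The function $f(v)=\max\{n,\lceil lr^{-2|v|}\rceil\}$ satisfies $f(w)\leq r^2f(v)$ for $w\sim v$. As $a=r^3$, it is $i$-admissible for every $i$. It is at most $l$, and it equals $n$ outside $B$. The pointwise infimum of any non-empty family of $i$-admissible functions is $i$-admissible, so there is a least one. From now on $u_i$ denotes this function. The $u_i$ decrease with $i$ and are bounded by $f$, so they form a system $\bu$. Comparison with a constant function shows that $u_i(o)=\max\{n,l-i\}$. We write $\cF=\cF_\bu$ and $\cQ=\cS(-nC)/\cF$.

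\begin{lemma}\label{sections}
The space $H^0(\Sigma,\cF)$ is the intersection of $H^0(X,mD-lE)$ and $H^0(\Sigma,\cS(-nC))$. Its dimension is
\[
h^0(\Sigma,\cF) \ = \ h^0(\Sigma,\cS(-nC))-\chi(\cQ)+O(m).
\]
\end{lemma}

\begin{proof}
One inclusion follows from \eqref{mult}. Conversely, let $F$ lie in the intersection, fix $i$, and put $\varphi(v)=\ord_{v,i}(F)$. It is enough to show that $\varphi$ is $i$-admissible, and only the inequality $(M\varphi)(v)\geq 0$ needs proof. This is clear if $\varphi(v)=l$. Otherwise some $F_{v,i'}$ with $i'\leq i$ has order exactly $\varphi(v)$ along $C_{j(v)}$. By \eqref{neighbour} it has order at least $\varphi(w)$ along $C_{j(w)}$ for each $w\sim v$. It therefore defines a non-zero section of the restriction to $C_{j(v)}$ of
\[
\OO_\Sigma\Big(2NmA-\varphi(v)C_{j(v)}-\sum_{w\sim v}\varphi(w)C_{j(w)}\Big),
\]
and this restriction has degree $(M\varphi)(v)$.

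By \eqref{ample} and Serre vanishing, $\cS(-nC)$ and $\cS(-lC)$ have no higher cohomology. Hence $\cF$ has the same higher cohomology as $\cF/\cS(-lC)$. The latter sheaf is a quotient of $\cF/\cF(-lC)$, which is supported on a curve and is filtered by the sheaves $\cF|_C(-sC)$ with $0\leq s<l$. Since $Mu_i\geq 0$, Lemmas \ref{vanishing} and \ref{splitting}(1) give $h^1(\cF)\leq r^2(m+1)$ and $h^2(\cF)=0$. The formula follows by taking Euler characteristics.
\end{proof}

It remains to estimate $\chi(\cQ)$.

\begin{lemma}\label{energy}
One has
\[
\frac{(l-n)^3}{6G}-O(m^2) \ \leq \ \chi(\cQ) \ \leq \ \frac{(l-n)^3}{6G}+anl^2+O(m^2).
\]
\end{lemma}

\begin{proof}
For a summable function $d$ on $\Lambda$ put
\[
J(d) \ = \ \langle d,Md\rangle+2(a-r)n\sum_v d(v).
\]
This is a convex quadratic function. Its gradient at $d$ is $2Mu$, where $u=n+d$, and raising $d(v)$ by one increases it by $2(Mu)(v)+a$.

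We pass from the constant system $(n,\dots,n)$ to $\bu$ by raising one value at a time, completing first $u_0$, then $u_1$, and so on. All the intermediate sequences are systems, and there are at most $l^2\cdot\#B=O(m^2)$ steps. By Lemma \ref{splitting}(2), the contribution of a step to $\chi(\cQ)$ is half the increase of $J$, plus $1-a/2$. Writing $d_i=u_i-n$, we obtain
\begin{equation}\label{chi}
\chi(\cQ) \ = \ \frac12\sum_{i=0}^{l-1}J(d_i)+O(m^2).
\end{equation}

Fix $i$, and put $\nu_i=d_i(o)=\max\{0,l-n-i\}$. The Cauchy--Schwarz inequality for the form defined by $M$ gives
\[
\nu_i^2 \ = \ \langle d_i,M\gamma\rangle^2 \ \leq \ \langle d_i,Md_i\rangle\,G,
\]
so $J(d_i)\geq\nu_i^2/G$.

For the upper bound we compare $d_i$ with $e_i=\nu_i\gamma/G$. By \eqref{green},
\[
J(e_i) \ = \ \frac{\nu_i^2}{G}+\frac{2n\nu_i}{G} \ \leq \ \frac{\nu_i^2}{G}+2anl ,
\]
and by convexity
\[
J(e_i) \ \geq \ J(d_i)+2\sum_v(Mu_i)(v)\,\big(e_i(v)-d_i(v)\big).
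\]
The term with $v=o$ vanishes, and the terms with $d_i(v)=0$ are non-negative. At any other vertex we have $0\leq(Mu_i)(v)<a$, since otherwise lowering $u_i(v)$ by one would give a smaller $i$-admissible function. The sum is therefore at least $-al\cdot\#B$. Altogether
\[
\frac{\nu_i^2}{G} \ \leq \ J(d_i) \ \leq \ \frac{\nu_i^2}{G}+2anl+2al\cdot\#B .
\]
Since $\sum_i\nu_i^2=(l-n)^3/3+O(m^2)$, the lemma follows from \eqref{chi}.
\end{proof}

We can now conclude. The first part of Lemma \ref{sections} shows that
\[
h^0(\cF) \ \leq \ h^0(X,mD-lE) \ \leq \ h^0(\cF)+h^0(\cS)-h^0(\cS(-nC)).
\]
Multiply by $6/m^3$ and let $m$ tend to infinity. The classes $D$ and $D-\mu^2C$ are nef, so their volumes are their top self-intersections. By \eqref{cube} and Lemmas \ref{sections} and \ref{energy},
\[
-\big(6r(a-r)+6a\big)\mu^4 \ \leq \ \vol_X(D-\mu E)-(D^3)+\frac{(\mu-\mu^2)^3}{G} \ \leq \ 0 .
\]
Finally $0\leq\big(\mu^3-(\mu-\mu^2)^3\big)/G\leq 3a\mu^4$, and both $3a$ and $6r(a-r)+6a$ are at most $9r^4$.
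\end{proof}

\section{Families in which every specialization raises the volume}

In this section we let the labelling depend on parameters. An integral scheme of finite type over $\Z$ has a dense open subset $\Spec R$, where $R$ is a finitely generated domain, and the fraction field of $R$ is infinite if the dimension is positive. An integral scheme of finite type over $\Q$ has a dense open subset $\Spec(R\otimes\Q)$ for such a ring $R$. Theorem A is therefore a consequence of the following statement.

\begin{theorem}\label{main}
Let $R$ be a finitely generated domain with infinite fraction field. There exist a dense open subset $S\subseteq\Spec R$, a smooth projective morphism $Y\to S$ whose geometric fibres are rational fourfolds, and a line bundle $L$ on $Y$, such that
\[
0 \ < \ \vol(L_{\mathfrak p}) \ < \ \vol(L_{\mathfrak q})
\]
for any two primes $\mathfrak p\subsetneq\mathfrak q$ in $S$.
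\end{theorem}

\begin{remark}
(1) Taking the product with $(\PP^{d-4},\OO(1))$ multiplies all volumes by $\binom{d}{4}$. So the theorem holds with fibres of any dimension $d\geq 4$.

(2) Suppose that $R$ has characteristic zero. A complex point of $S$ has the same volume as the point of the scheme $S$ below it. Hence the generic volume is not attained at any point defined over a subfield of $\C$ of transcendence degree less than $\dim(R\otimes\Q)$.

(3) The Euclidean volume of an Okounkov body determines the volume of the line bundle \cite[Theorem A]{LM}. Thus no Okounkov body of $L_{\mathfrak q}$ is an Okounkov body of $L_{\mathfrak p}$, whichever flags are chosen.
\end{remark}

We use the following standard computation on Cutkosky's bundles.

\begin{lemma}\label{integral}
Let $D$ and $E$ be divisors on a smooth projective threefold $X$ over an algebraically closed field, with $E$ effective. Let $L$ be the tautological line bundle on $Y=\PP(\OO_X(D)\oplus\OO_X(D-E))$. Then
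\[
\vol_Y(L) \ = \ 4\int_0^1\vol_X(D-\mu E)\,d\mu .
\]
\end{lemma}

\begin{proof}
We have $h^0(Y,L^{\otimes m})=\sum_{l=0}^m h^0(X,mD-lE)$, and the terms do not increase with $l$. Fix $q\geq 1$, let $m$ run through the multiples of $q$, and cut the sum into $q$ blocks. In the limit we get
\[
\frac4q\sum_{i=1}^{q}\vol_X\Big(D-\frac iqE\Big) \ \leq \ \vol_Y(L) \ \leq \ \frac4q\sum_{i=0}^{q-1}\vol_X\Big(D-\frac iqE\Big).
\]
Both sides are Riemann sums for the stated integral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $t_1,\dots,t_e$ be non-zero generators of the ring $R$, and let $K$ be its fraction field. Choose $r\geq 2$ with $(r-1)^2\geq e+1$. A spanning tree of $\cK$ omits $(r-1)^2$ edges. We orient $e+1$ of the omitted edges and label them by the matrices
\[
\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\begin{pmatrix}t_i&0\\0&t_i^{-1}\end{pmatrix}\quad(1\leq i\leq e).
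\]
All the remaining edges of $\cK$ are labelled by the identity. The holonomies of closed walks at the base vertex form the group generated by these matrices. Conjugation by the $i$-th diagonal matrix multiplies the upper right entry by $t_i^2$. Hence the group contains
\begin{equation}\label{translations}
\begin{pmatrix}1&P\\0&1\end{pmatrix}\qquad\text{for every } P\in R_0=\Z[t_1^2,\dots,t_e^2]\subseteq R .
\end{equation}
Let $\ell_0$ be the line spanned by the second basis vector. A matrix preserves $\ell_0$ exactly when its upper right entry vanishes.

Since $K$ is infinite, we can choose the lines and points of Section 1 over $K$. By Lemma \ref{extension} there is a bundle $V$ over $K$ with $V|_C\cong W$, and we choose $N$ such that $\xi+NH$ is ample. These finitely many data spread out over a dense open subset $S\subseteq\Spec R$. After shrinking $S$, the $t_i$ are units, the lines and points satisfy the requirements of Section 1 in every fibre, $V$ is locally free, $V|_C\cong W$, and $\xi+NH$ is ample on every fibre. The curve $\Gamma$ is smooth over $S$, so its blow-up $X\to S$ is smooth and commutes with base change. Thus each geometric fibre of $(X,D,E)$ is one of the triples of Section 1, for the reduced labelling. We put
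\[
Y=\PP(\OO_X(D)\oplus\OO_X(D-E)),\qquad L=\OO_Y(1).
\]
The geometric fibres of $Y$ are rational. Since $D$ is big on each fibre, so is $L$, by Lemma \ref{integral}.

Now let $\mathfrak p\subsetneq\mathfrak q$ be primes in $S$. The number $c_h(\mathfrak p)$ counts the closed walks of length $h$ whose holonomy has upper right entry vanishing at $\mathfrak p$. Therefore $c_h(\mathfrak p)\leq c_h(\mathfrak q)$ for all $h$. The ring $R$ is integral over $R_0$, so $\mathfrak p\cap R_0\neq\mathfrak q\cap R_0$ by incomparability. Applying \eqref{translations} to an element $P\in R_0$ which lies in $\mathfrak q$ but not in $\mathfrak p$, we find an $h$ with $c_h(\mathfrak p)<c_h(\mathfrak q)$. Consequently $G(\mathfrak p)<G(\mathfrak q)$.

The number $(D^3)$ is the same on all fibres. Theorem \ref{taylor} then shows that
\[
\vol_{X_{\mathfrak p}}(D-\mu E) \ < \ \vol_{X_{\mathfrak q}}(D-\mu E)
\]
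for all sufficiently small $\mu>0$. The weak inequality holds for all rational $\mu$ by the semicontinuity theorem \cite[Theorem III.12.8]{Ha}, and for all real $\mu$ by continuity. Integrating over $[0,1]$ and using Lemma \ref{integral}, we obtain $\vol(L_{\mathfrak p})<\vol(L_{\mathfrak q})$.
\end{proof}

\section{Families of surfaces}

Some lower bound on the dimension of the fibres is necessary in Theorem A. The following observation is surely known to experts.

\begin{proposition}
Let $Y\to S$ be a smooth projective family of connected surfaces over an integral scheme of finite type over $\Q$ or $\Z$. Let $L$ be a line bundle on $Y$ which is big on the geometric generic fibre. Then $\vol(L_s)$ is constant on a dense open subset of $S$.
\end{proposition}

\begin{proof}
Let $L=P+P'$ be the Zariski decomposition on the geometric generic fibre, with positive part $P$. Write $P$ as the sum of an ample $\Q$-divisor and an effective $\Q$-divisor $Z$. We may make a generically finite dominant base change and shrink $S$. We can then assume that all these divisors extend to the family, that the components of $P'$ and $Z$ have geometrically integral and pairwise distinct fibres, and that $P-Z$ is ample on every fibre.

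A curve on which $P_s$ is negative would be a component of $Z_s$. Intersection numbers are constant in the family, so there is no such curve, and $P_s$ is nef. For the same reason the components of $P'_s$ are orthogonal to $P_s$ and have negative definite intersection matrix. Hence $P_s+P'_s$ is the Zariski decomposition of $L_s$, and $\vol(L_s)=(P^2)$ for all $s$.
\end{proof}

Our method does not decide the case of threefolds. The threefolds of Section 2 have volume \emph{functions} which change under every specialization, but we detect a long walk only by taking $\mu$ small, and the fourth dimension is used to collect all small $\mu$ in one line bundle.

Our examples also say nothing about the case where the generic volume is zero, since $L$ is big on every fibre. This is the case that matters for statements of Nagata type, and we leave it as a question.

\begin{qsn}
Let $L$ be a line bundle on a smooth projective family over a variety defined over $\overline{\Q}$. If $L$ is big on the fibre over every $\overline{\Q}$-point, must it be big on the generic fibre?
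\end{qsn}

\end{document}
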